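\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Boundary Harnack in slit domains]{A short proof of the boundary Harnack estimates in slit domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the higher order boundary Harnack inequality of De Silva and Savin in slit domains. One argument covers all $C^{k+1,\alpha}$ edges, $k\ge 0$, and it requires no expansion of the derivatives of the solutions.
\end{abstract}
\maketitle

\section{Introduction}

De Silva and Savin showed in \cite{DS1} that the quotient of two harmonic functions vanishing on a portion of the boundary is one derivative smoother than Schauder theory predicts. In \cite{DS2} they established the same gain at the edge of a slit. Their result is the following; the full statement, which allows a right hand side, is Theorem \ref{main} below.

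\begin{thm}\label{intro}
Let $\mathcal P\subset\{x_{n+1}=0\}$ be a slit in $\R^{n+1}$ with edge $\Gamma\in C^{k+1,\alpha}$, $k\ge0$. Let $u$ and $U>0$ be harmonic off $\mathcal P$, even in $x_{n+1}$, and continuously vanishing on $\mathcal P$. Then along $\Gamma$ the quotient $u/U$ is $C^{k+1,\alpha}$ in the variables $(x_1,\dots,x_n,r)$, where $r$ is the distance to $\Gamma$.
\end{thm}

The proof in \cite{DS2} approximates $u$ by products $UP$, with $P$ a polynomial in $(x,r)$. Computing $\Delta(UP)$ requires expansions of $U$, $\nabla_xU$ and $\p_rU$. For $k\ge1$ these rest on the Schauder theory developed in \cite{DS3}. The case $k=0$ is treated separately, with its own Schauder and gradient estimates and with three regularized functions. This scheme was extended to the fractional and parabolic settings in \cite{JN} and \cite{BSZ}. For $k=0$, Zhang \cite{Z} studied instead the degenerate equation satisfied by the quotient, following \cite{TTV}.

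In this paper $U$ is only ever multiplied by constants. Let $U_0$ be the model square root profile at the edge, and let $0\in\Gamma$. We prove that for a suitable constant $b$ and polynomials $P_U$, $P$,
\begin{equation}\label{two}
U=U_0\big(P_U+O(|X|^{k+\alpha})\big),\qquad u-bU=U_0\big(P+O(|X|^{k+1+\alpha})\big),
\end{equation}
with $P_U(0)>0$ and $P(0)=0$. Theorem \ref{intro} follows by division, because $P=O(|X|)$ makes up for the order missing in the first expansion.

Both expansions come from a single lemma. The second one is longer for an elementary reason: the roughness of $\Gamma$ produces an error in $\Delta(U_0P)$ which is one order smaller when $P(0)=0$. Thus $U_0$ itself is the only term that obstructs the longer expansion, and we replace it by the exact solution $U$. Only explicit functions need to be differentiated, so the Schauder theory of \cite{DS3} and all the gradient expansions are avoided. The case $k=0$ differs only in the choice of the distance function.

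The ingredients have precedents. Lian and Zhang \cite{LZ} showed, for ordinary boundaries, that a solution vanishing to higher order has a longer expansion, and they applied this to free boundaries. Abatangelo and Ros-Oton \cite{AR} use the positive solution in place of the leading term in their boundary Harnack estimate for integro-differential operators. From \cite{DS2,DS3} we take the polynomials in $(x,r)$ with their triangular system, the form of the barrier, the treatment of the straight edge, and the compactness iteration, which goes back to \cite{C}. Our regularized distance is Whitney's construction; see \cite{DHMT} for regularized coordinates in rougher slit domains. Our contribution is to reduce Theorem \ref{intro} to \eqref{two} and to obtain both expansions at once. Every statement about slit domains that we use is proved here.

\medskip

{\bf Signorini problem.} Near a regular point, the free boundary in the Signorini problem is $C^{1,\alpha}$ by \cite{ACS}. It is shown in \cite{DS2} that repeated use of Theorem \ref{intro}, for the derivatives of the solution, improves this to $C^\infty$. The proof below therefore shortens that route to smoothness as well.

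\medskip

Section 2 contains the notation and the precise statement. We prove the theorem in Section 3, leaving three auxiliary lemmas for Section 4.

\section{Notation and statement of the main result}

\subsection{Notation}
We write $X=(x,y)\in\R^n\times\R$ and $x=(x',x_n)$; ``even'' always means even in $y$. Fix an integer $k\ge0$ and $\alpha\in(0,1)$. Constants that depend only on $n,k,\alpha$ are called universal. The constants $c$, $C$ and those implicit in $O(\cdot)$ are universal.

The edge and the slit are
$$\Gamma=\{(x',g(x'),0):|x'|<1\},\qquad \mathcal P=\{X\in B_1: y=0,\ x_n\le g(x')\},$$
where
\begin{equation}\label{g}
g(0)=0,\qquad \nabla g(0)=0,\qquad \|g\|_{C^{k+1,\alpha}(B_1')}\le1.
\end{equation}
Let $\nu$ be the unit normal to $\Gamma$ in $\R^n$ that points away from $\mathcal P$. Let $d(x)$ be the signed distance to $\Gamma$, positive on the side of $\nu$. Set
\begin{equation}\label{rU}
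r=\sqrt{d^2+y^2},\qquad U_0=\sqrt{\frac{r+d}{2}}=\operatorname{Re}\sqrt{d+iy}.
\end{equation}
For a polynomial $P(x,r)$, we let $\|P\|$ be the largest absolute value of its coefficients. We say that $P$ has \emph{order at least} $j$ if it has no monomials of degree less than $j$.

\begin{defn}
Let $Z=(z,0)\in\Gamma$. The norm $\|f\|_{C^{k,\alpha}_{xr}(Z)}$ is the least $M$ for which some polynomial $R$ of degree at most $k$ satisfies $\|R\|\le M$ and
$$|f(X)-R(x-z,r)|\le M|X-Z|^{k+\alpha}$$
on the domain of $f$. For $K\subset\Gamma$, the norm $\|f\|_{C^{k,\alpha}_{xr}(K)}$ is the supremum of these norms over $Z\in K$.
\end{defn}

\subsection{Main result}
Let $u,U\in C(B_1)$ be even, vanish on $\mathcal P$, and satisfy
\begin{equation}\label{eq}
\Delta u=\frac{U_0}{r}f,\qquad \Delta U=0,\qquad U>0\qquad\text{in } B_1\setminus\mathcal P.
\end{equation}
The first equation is understood in the sense of distributions.

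\begin{thm}[{\cite[Theorem 2.3]{DS2}}]\label{main}
Assume \eqref{g}, \eqref{eq} and
$$\|u\|_{L^\infty(B_1)}\le1,\qquad U(e_n/2)=1,\qquad \|f\|_{C^{k,\alpha}_{xr}(\Gamma\cap B_1)}\le1.$$
Then
$$\Big\|\frac uU\Big\|_{C^{k+1,\alpha}_{xr}(\Gamma\cap B_{1/2})}\le C.$$
\end{thm}

Since $U$ may vanish on $\p B_1$, the quotient has to be considered in a smaller ball. We take its domain to be $B_{3/4}\setminus\mathcal P$; any other radius less than $1$ would serve as well.

\section{Proof of Theorem \ref{main}}

The theorem reduces to the following local statement.

\begin{prop}\label{point}
Under the hypotheses of Theorem \ref{main}, for each $Z=(z,0)\in\Gamma\cap B_{7/8}$ there is a polynomial $P_Z$ of degree at most $k+1$, with $\|P_Z\|\le C$, such that
$$\Big|\frac uU-P_Z(x-z,r)\Big|\le C|X-Z|^{k+1+\alpha}\qquad\text{in } B_c(Z)\setminus\mathcal P.$$
\end{prop}

Indeed, to extend this inequality to $B_{3/4}\setminus\mathcal P$ we only need $|u/U|\le C$ there. Close to $\Gamma$, this bound is part of the proposition. At a universal distance from $\Gamma$, the slit is a flat boundary and $\Delta u$ is bounded. There $|u|\le C\dist(X,\mathcal P)$ by the boundary gradient estimate, and $U\ge c\dist(X,\mathcal P)$ by the Harnack inequality and Hopf's lemma.

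After a rigid motion of $\R^n$ we assume that $Z=0$ and $\nu(0)=e_n$. We work in a ball $B_{\lambda_0}$ of small universal radius, which may decrease from one statement to the next.

\subsection{Three auxiliary lemmas}
These are proved in Section \ref{tech}. The first one is Taylor's formula when $k\ge1$, and provides a smooth substitute for $d$ when $k=0$.

\begin{lem}[Distance]\label{dist}
There are an even continuous function $\bar d(X)$, of class $C^2$ off $\Gamma$ and equal to $d$ if $k\ge1$, and a polynomial $p(x)=x_n+O(|x|^2)$ of degree at most $k+1$ with $\|p\|\le C$, such that in $B_{\lambda_0}\setminus\Gamma$
\begin{gather}
|\bar d-d|\le Cr^{1+\alpha},\qquad \big||\nabla\bar d|^2-1\big|+|\bar d_y|\le Cr^{k+\alpha},\label{d1}\\
|\bar d-p|+|X|\,|\nabla(\bar d-p)|\le C|X|^{k+1+\alpha},\qquad |\Delta(\bar d-p)|\le Cr^{\alpha-1}|X|^k.\label{d2}
\end{gather}
\end{lem}

In \eqref{rU}, the derivatives of $\log r$ and $\log U_0$ with respect to $d$ are $O(1/r)$. Hence putting $\bar d$ in place of $d$ multiplies $r$ and $U_0$ by factors $1+O(r^\alpha)$. This happens only for $k=0$, and up to universal constants it changes neither the hypothesis on $f$ at $0$ nor the conclusion of Proposition \ref{point}. \emph{From now on we write $d$ for $\bar d$, and define $r$ and $U_0$ by \eqref{rU} with this $d$.} Note that $U_0^2\le r\le2|X|$.

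A function $v\in C(\overline B_{\lambda_0})$ is \emph{admissible} if it is even and vanishes on $\mathcal P$. For $0\le m\le k+1$ we let $[v]_m$ be the least constant such that
$$|\Delta v|\le[v]_m\,r^{\alpha-3/2}|X|^m\qquad\text{in } B_{\lambda_0}\setminus\mathcal P.$$

\begin{lem}[Barriers]\label{bar}
{\rm(a)} Let $v$ be admissible and $\lambda\le\lambda_0$. If $[v]_m\le1$ and $|v|\le\lambda^{m+1/2+\alpha}$ in $B_\lambda$, then $|v|\le C\lambda^{m+\alpha}U_0$ in $B_{\lambda/4}$.

{\rm(b)} We have $U\le C$ in $B_{\lambda_0}$ and $U\ge cU_0$ in $B_{\lambda_0/4}$.
\end{lem}

Let $\mathcal P^*$, $r^*$, $U_0^*$ correspond to the straight edge, for which $d=x_n$. Consider the polynomials $Q$ of degree at most $k+1$ such that $U_0^*\,Q(x,r^*)$ is harmonic off $\mathcal P^*$. By dilation invariance, this space has a basis $Q_0=1,Q_1,\dots,Q_N$ of homogeneous polynomials, which we fix. Let
$$m_i=\deg Q_i,\qquad H_i=U_0^*\,Q_i(x,r^*).$$
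Thus $m_i\ge1$ for $i\ge1$.

\begin{lem}[Straight edge]\label{flat}
Let $h\in C(B_{1/4})$ be even, harmonic off $\mathcal P^*$ and zero on $\mathcal P^*$, with $|h|\le1$. For $0\le m\le k+1$ there are numbers $a_i$ such that, with $K$ universal,
$$|a_i|\le K,\qquad \Big|h-\sum_{m_i\le m}a_iH_i\Big|\le K|X|^{m+3/2}\quad\text{in } B_{1/4}.$$
\end{lem}

\subsection{Approximate solutions}
We now adapt the $H_i$ to the curved edge. The extra derivative in Theorem \ref{main} comes from the difference between $i=0$ and $i\ge1$ in the next lemma.

\begin{lem}\label{poly}
There are polynomials $P_i$ and $P_R$ as follows, all of degree at most $k+1$ and with universally bounded coefficients.

{\rm(a)} For each $i$, the difference $P_i-Q_i$ has order at least $m_i+1$, and
$$[U_0P_0]_k\le C,\qquad [U_0P_i]_{k+1}\le C\quad\text{for } i\ge1.$$

{\rm(b)} For each polynomial $R$ of degree at most $k$ with $\|R\|\le C$, we have $P_R(0)=0$ and
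$$\Delta(U_0P_R)=\frac{U_0}{r}R+O(r^{\alpha-3/2}|X|^{k+1}).$$
\end{lem}

\begin{proof}
Let $\deg P\le k+1$ and $\|P\|\le C$. Using \eqref{rU}, regard $U_0P(x,r)$ as a function $\Phi(x,d,y)$ of independent variables. Then
$$\Phi_d=\frac{U_0}{2r}(P+2dP_r),\qquad \Phi_{dd}+\Phi_{yy}=\frac{U_0}{r}(rP_{rr}+2P_r).$$
The chain rule gives
\begin{equation}\label{chain}
\Delta(U_0P)=\frac{U_0}{r}L_dP+(|\nabla d|^2-1)\Phi_{dd}+2d_y\Phi_{dy},
\end{equation}
where
$$L_dP=rP_{rr}+2P_r+r\Delta_xP+\nabla_xd\cdot(\nabla_xP+2d\,\nabla_xP_r)+\tfrac12(\Delta d)(P+2dP_r).$$
Define $L_p$ and $L_{x_n}$ by writing $p$, respectively $x_n$, for $d$. These two operators map polynomials to polynomials.

Let $E=|P(0)|+|X|$. Then $|P+2dP_r|\le CE$ and $|\Phi_{dd}|+|\Phi_{dy}|\le Cr^{-3/2}E$. By \eqref{d2},
$$|L_dP-L_pP|\le C\big(|d-p|+|\nabla(d-p)|+E\,|\Delta(d-p)|\big)\le Cr^{\alpha-1}|X|^kE.$$
Together with \eqref{d1} and \eqref{chain}, this yields
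\begin{equation}\label{key}
\Delta(U_0P)=\frac{U_0}{r}L_pP+O\Big(r^{\alpha-3/2}|X|^k\big(|P(0)|+|X|\big)\Big).
\end{equation}
Monomials of $L_pP$ of degree greater than $k$ can be absorbed in the error.

Since $p=x_n+O(|x|^2)$, the operator $L_p-L_{x_n}$ does not lower the order of a polynomial. Also,
$$L_{x_n}(x^\mu r^{l+1})=(l+1)(l+2+2\mu_n)\,x^\mu r^l+r^{l+1}\p_nx^\mu+r^{l+2}\Delta_xx^\mu.$$
List the monomials by increasing degree and, within each degree, by increasing power of $r$. On polynomials of degree at most $k$, the map $S\mapsto L_p(rS)$, truncated at degree $k$, is then triangular with diagonal entries at least $2$. So it has a universally bounded inverse, which does not lower the order.

For (b), solve $L_p(rS)=R$ up to degree $k$, take $P_R=rS$, and use \eqref{key}.

For (a), formula \eqref{chain} for the straight edge shows that $L_{x_n}Q_i=0$. Hence $L_pQ_i$ has order at least $m_i$. Solve $L_p(rS)=-L_pQ_i$ up to degree $k$, with $S$ of order at least $m_i$, and take $P_i=Q_i+rS$. The bounds follow from \eqref{key}, since $P_i(0)=0$ for $i\ge1$.
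\end{proof}

\subsection{The expansion lemma}
Any family of sufficiently accurate solutions with leading terms $U_0Q_i$ can be used to expand all the others. In this subsection $i$ ranges over the indices with $m_i\le m$.

\begin{lem}\label{exp}
Let $m\in\{k,k+1\}$, and let $W_i$ be admissible functions with
\begin{equation}\label{W}
[W_i]_m\le C,\qquad W_i=U_0\big(Q_i+O(|X|^{m_i+\alpha})\big).
\end{equation}
If $v$ is admissible, $|v|\le C$ and $[v]_m\le C$, then there are universally bounded numbers $c_i$ such that
$$v=\sum c_iW_i+O(U_0|X|^{m+\alpha})\qquad\text{in } B_c.$$
\end{lem}

\begin{proof}
Let $\gamma=m+\frac12+\alpha$. With $K$ as in Lemma \ref{flat}, fix $\rho\le1/8$ such that $K\rho^{1-\alpha}\le1/2$.

\smallskip

{\it Step 1.} We claim that there is a universal $\delta\in(0,\lambda_0]$ with the following property. If $w$ is admissible and
$$\lambda\le\delta,\qquad [w]_m\le\delta,\qquad |w|\le\lambda^\gamma\ \text{ in } B_\lambda,$$
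then there are numbers $b_i$ with
\begin{equation}\label{step}
|b_i|\le K\lambda^{m-m_i+\alpha},\qquad \Big|w-\sum b_iW_i\Big|\le(\rho\lambda)^\gamma\ \text{ in } B_{\rho\lambda}.
\end{equation}

Suppose not, and take a sequence of counterexamples $(\Gamma,W_i,w,\lambda)$ with $\delta\to0$. By \eqref{d2} and \eqref{W}, uniformly in $B_1$,
$$\lambda^{-1}r(\lambda X)\to r^*,\qquad \lambda^{-1/2}U_0(\lambda X)\to U_0^*,\qquad \lambda^{-m_i-1/2}W_i(\lambda X)\to H_i.$$
The functions $\tilde w(X)=\lambda^{-\gamma}w(\lambda X)$ are bounded by $1$, and $\Delta\tilde w\to0$ locally uniformly in $B_1\setminus\mathcal P^*$. By interior estimates, a subsequence converges locally uniformly in that set to an even harmonic function $h$. Lemma \ref{bar}(a) gives $|\tilde w|\le C\lambda^{-1/2}U_0(\lambda X)$ in $B_{1/4}$. Therefore $h$ vanishes continuously on $\mathcal P^*\cap B_{1/4}$, and the convergence is uniform in $B_{1/4}$.

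Take $a_i$ from Lemma \ref{flat} and set $b_i=a_i\lambda^{m-m_i+\alpha}$. Then
$$\lambda^{-\gamma}\sup_{B_{\rho\lambda}}\Big|w-\sum b_iW_i\Big|\ \longrightarrow\ \sup_{B_\rho}\Big|h-\sum a_iH_i\Big|\le K\rho^{m+3/2}\le\tfrac12\rho^\gamma.$$
So \eqref{step} holds far along the subsequence, a contradiction.

\smallskip

{\it Step 2.} Let $\sigma_l=\rho^l\sigma$, where $\sigma\le\delta$ is small and universal. After multiplying $v$ by a universal constant, we may assume $|v|\le\sigma^\gamma$ and $[v]_m\le\delta/2$. Starting from $v_0=v$, apply Step 1 to $v_l$ with $\lambda=\sigma_l$, and put $v_{l+1}=v_l-\sum b_i^lW_i$. This can be continued indefinitely if $\sigma$ is small, because
$$[v_{l+1}]_m\le\delta/2+C\sum_{j\le l}\sigma_j^\alpha\le\delta.$$
Let $c_i=\sum_lb_i^l$ and $v_\infty=v-\sum c_iW_i$. Then $|c_i|\le C$ and $[v_\infty]_m\le\delta$. In $B_{\sigma_l}$ we have $|W_i|\le C\sigma_l^{m_i+1/2}$, and so
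$$|v_\infty|\le|v_l|+\sum_i\sum_{j\ge l}|b_i^j|\,|W_i|\le C\sigma_l^\gamma.$$
By Lemma \ref{bar}(a), $|v_\infty|\le C\sigma_l^{m+\alpha}U_0$ in $B_{\sigma_l/4}$ for every $l$, which is the desired estimate.
\end{proof}

\subsection{Proof of Proposition \ref{point}}
First apply Lemma \ref{exp} with $m=k$, $W_i=U_0P_i$ and $v=U$, which is bounded by Lemma \ref{bar}(b). We get a polynomial $P_U$ with $\|P_U\|\le C$ and
\begin{equation}\label{expU}
U=U_0\big(P_U+O(|X|^{k+\alpha})\big).
\end{equation}
Since $U\ge cU_0$, we have $P_U(0)\ge c$.

Next write $f=R+O(|X|^{k+\alpha})$ with $\deg R\le k$. Since $r^{-1/2}|X|^{k+\alpha}\le Cr^{\alpha-3/2}|X|^{k+1}$, Lemma \ref{poly}(b) gives $[u-U_0P_R]_{k+1}\le C$. Apply Lemma \ref{exp} again, now with
$$m=k+1,\qquad v=u-U_0P_R,\qquad W_0=\frac{U}{P_U(0)},\qquad W_i=U_0P_i\quad(i\ge1).$$
Condition \eqref{W} holds for $i\ge1$ by Lemma \ref{poly}(a). It holds for $i=0$ by \eqref{expU} and because $U$ is harmonic. We obtain
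$$u=bU+U_0\big(P+O(|X|^{k+1+\alpha})\big),\qquad P=P_R+\sum_{i\ge1}c_iP_i,$$
with $|b|+\|P\|\le C$. Here $P(0)=0$, that is, $P=O(|X|)$. Dividing by \eqref{expU}, we find in $B_c\setminus\mathcal P$
$$\frac uU=b+\frac{P+O(|X|^{k+1+\alpha})}{P_U+O(|X|^{k+\alpha})}=b+\frac{P}{P_U}+O(|X|^{k+1+\alpha}).$$
The Taylor polynomial of degree $k+1$ of $b+P/P_U$, in the variables $(x,r)$, is the required $P_Z$. \qed

\section{Proofs of the auxiliary lemmas}\label{tech}

\begin{proof}[Proof of Lemma \ref{dist}]
Let $k\ge1$. Near $0$ we have $\nabla d=\nu\circ\pi$, where the nearest point projection $\pi$ onto $\Gamma$ is $C^{k,\alpha}$ by the inverse function theorem. Thus $d\in C^{k+1,\alpha}$ with universal bounds. Take $\bar d=d$, and let $p$ be its Taylor polynomial of degree $k+1$. For the last inequality in \eqref{d2}, note that $|X|^{k-1+\alpha}\le r^{\alpha-1}|X|^k$.

Let $k=0$. For $Y\in\Gamma$ set $\ell_Y(X)=\nu(Y)\cdot(X-Y)$. If $X$ is within distance $s$ of two points $Y,Y'\in\Gamma$, then, since $\Gamma\in C^{1,\alpha}$,
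\begin{equation}\label{ell}
|\ell_Y-\ell_{Y'}|(X)\le Cs^{1+\alpha},\qquad |\nabla(\ell_Y-\ell_{Y'})|\le Cs^\alpha.
\end{equation}
Take a Whitney partition of unity $\{\varphi_j\}$ on $\R^{n+1}\setminus\overline\Gamma$ (see \cite[Chapter VI, \S1]{S}). The supports have bounded overlap, $r$ is comparable on each support to its diameter, and $|D^l\varphi_j|\le Cr^{-l}$ for $l\le2$. Let $Y_j\in\overline\Gamma$ be a point nearest to the support of $\varphi_j$. Define $\bar d$ as the even part of $\sum\varphi_j\ell_{Y_j}$, with $\bar d=0$ on $\Gamma$.

Given $X$, let $Y\in\Gamma$ be a nearest point, so that $\ell_Y(X)=d(x)$. The function $\bar d-\ell_Y$ is the even part of $\sum\varphi_j(\ell_{Y_j}-\ell_Y)$. Hence \eqref{ell} with $s=Cr$ gives
$$|D^l(\bar d-\ell_Y)(X)|\le Cr^{1+\alpha-l},\qquad l=0,1,2.$$
This proves \eqref{d1}. Combined with \eqref{ell} for $Y'=0$ and $s=|X|$, it also proves \eqref{d2} with $p=x_n$.
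\end{proof}

\begin{proof}[Proof of Lemma \ref{bar}]
By \eqref{key} with $P=1$, we have $|\Delta U_0|\le Cr^{\alpha-3/2}$. Also $|\nabla U_0|^2\ge c/r$, because $\nabla d$ is close to $e_n$ and the gradient of $\operatorname{Re}\sqrt{d+iy}$ in $(d,y)$ has length $1/(2\sqrt r)$.

Dilate $B_\lambda$ to $B_1$, keeping the names $\mathcal P$, $r$, $U_0$ for the dilated objects. The first bound becomes $|\Delta U_0|\le C\lambda^\alpha r^{\alpha-3/2}$, and the second is unchanged. Since $U_0^2\le r\le2$, for $\lambda_0$ small we get in $B_1\setminus\mathcal P$
\begin{equation}\label{sub}
\Delta(U_0^{1+\alpha}\pm2U_0)\ge\alpha U_0^{\alpha-1}|\nabla U_0|^2-C|\Delta U_0|\ge c\,r^{\alpha-3/2}.
\end{equation}
The right hand side is bounded below by a universal constant. Moreover $\dist(X,\mathcal P)$ is comparable to $r^{1/2}U_0$, so
\begin{equation}\label{distP}
cU_0^2\le\dist(X,\mathcal P)\le CU_0.
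\end{equation}
Fix $X_0\in B_{1/4}$, and let $Y$ be a point of $\mathcal P$ nearest to $X_0$. Then $|Y|\le1/2$.

(a) The function $\tilde v(X)=\lambda^{-m-1/2-\alpha}v(\lambda X)$ satisfies $|\tilde v|\le1$ and $|\Delta\tilde v|\le r^{\alpha-3/2}$. By \eqref{sub} and the maximum principle in $B_1\setminus\mathcal P$,
$$|\tilde v|\le C(2U_0-U_0^{1+\alpha})+4|X-Y|^2.$$
Evaluating at $X_0$ and using \eqref{distP}, we get $|\tilde v(X_0)|\le CU_0(X_0)$.

(b) In the original ball $B_{15/16}$, a point at distance $s$ from $\mathcal P$ is joined to $e_n/2$ by a Harnack chain of length $C(1+|\log s|)$. Hence, with $q$ universal,
\begin{equation}\label{harn}
c\,\dist(X,\mathcal P)^q\le U(X)\le C|y|^{-q}\qquad\text{in } B_{15/16}.
\end{equation}
In particular $\int_{B_{15/16}}U^{1/(2q)}\le C$. The function $U$ is subharmonic in $B_1$. The interior supremum of a nonnegative subharmonic function is controlled by its $L^t$ norm for any $t>0$ (see \cite[Theorem 9.20]{GT}). So $U\le C$ in $B_{9/10}$, which contains the ball $B_{\lambda_0}(Z)$.

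For the lower bound, return to the dilated picture with $\lambda=\lambda_0$, and let
$$\psi=2U_0+U_0^{1+\alpha}-\varepsilon|X-Y|^2.$$
For $\varepsilon$ small and universal, $\psi$ is subharmonic in $B_1\setminus\mathcal P$ by \eqref{sub}, and $\psi(X_0)\ge U_0(X_0)$ by \eqref{distP}. On $\mathcal P$ we have $\psi\le0$. On $\p B_1$ we have $\psi\le4U_0-\varepsilon/4$. So $\psi$ is positive on $\p B_1$ only where $U_0\ge\varepsilon/16$, and at such points $U\ge c$ by \eqref{distP} and \eqref{harn}. The maximum principle gives $U\ge c\psi$, and hence $U(X_0)\ge cU_0(X_0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flat}]
This is a form of \cite[Theorem 4.5]{DS3}, and we include a proof. The estimates below hold in balls around $0$ that shrink at each of finitely many steps.

The functions $h^\pm$ are subharmonic, so $\|\nabla h\|_{L^2}\le C$ by the Caccioppoli inequality. Let $h_\tau$ be a difference quotient of $h$ in one of the $x'$ directions. It is even, harmonic off $\mathcal P^*$, zero on $\mathcal P^*$, and bounded in $L^2$ uniformly in $\tau$. Since $|h_\tau|$ is subharmonic, $|h_\tau|\le C$, and then $|h_\tau|\le CU_0^*$ by Lemma \ref{bar}(a). Letting $\tau\to0$, we see that $\p_jh/C$, $j<n$, satisfies the same hypotheses as $h$ in a smaller ball. By repetition, the derivatives $D^\mu_{x'}h$ are bounded up to any prescribed order.

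Write $x_n+iy=(\xi+i\eta)^2$ with $\xi\ge0$, so that
$$\xi=U_0^*,\qquad \xi^2=\frac{r^*+x_n}{2},\qquad \eta^2=\frac{r^*-x_n}{2}.$$
Let $G(x',\xi,\eta)=h(X)$, extended as an odd function of $\xi$. It is even in $\eta$. By Schwarz reflection, $G$ is smooth off $\{\xi=\eta=0\}$, and there
$$(\p_\xi^2+\p_\eta^2)D^\mu_{x'}G=-4(\xi^2+\eta^2)\,\Delta_{x'}D^\mu_{x'}G.$$
For fixed $x'$, this is a planar Poisson equation with bounded solution and bounded right hand side, so it holds across $\xi=\eta=0$. By interior estimates, bounds on $l$ derivatives in $(\xi,\eta)$ of $\Delta_{x'}D^\mu_{x'}G$ give bounds on $l+1$ such derivatives of $D^\mu_{x'}G$. By induction on $l$, all mixed derivatives of $G$ are bounded up to any prescribed order. Thus $\|G\|_{C^{2m+3}}\le C$ near $0$.

Take the Taylor expansion of $G$ of degree $2m+2$. The remainder is $O(|X|^{m+3/2})$. By parity, each monomial has the form $(x')^\mu\xi^{2a+1}\eta^{2b}$, which is $U_0^*$ times a homogeneous polynomial of degree $|\mu|+a+b$ in $(x,r^*)$. Therefore
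$$h=\sum_{j=0}^mU_0^*\,S_j(x,r^*)+O(|X|^{m+3/2}),$$
with $S_j$ homogeneous of degree $j$ and $\|S_j\|\le C$. This holds near $0$, and hence in $B_{1/4}$, since $|h|\le1$.

Finally, $U_0^*S_j$ is the locally uniform limit, as $\lambda\to0$, of
$$\lambda^{-j-1/2}\Big(h-\sum_{l<j}U_0^*S_l\Big)(\lambda X).$$
By induction on $j$ it is harmonic off $\mathcal P^*$, and so it is a combination of the $H_i$ with $m_i=j$.
\end{proof}

\end{document}
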